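\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,stmaryrd,tikz,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{con}[prop]{Construction}
\theoremstyle{remark}
\newtheorem*{remintro}{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bQ}{\llbracket Q\rrbracket}
\newcommand{\out}{\mathrm{out}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
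\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Tropical correspondence by torus localization]{Tropical correspondence for del Pezzo log Calabi-Yau pairs by torus localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth del Pezzo surface of degree at least $3$ and $D$ a smooth anticanonical curve. Gr\"afnitz proved that the unbounded walls of the Gross-Siebert wall structure of $(X,D)$ count rational curves maximally tangent to $D$. We give a short proof that needs no toric degeneration, no tropical curves and no enumerative interpretation of scattering. A calculation with formal power series turns the consistency of the wall structure into the recursion for the trees of torus localization on a toric model of $X$. The theorem then follows from the equality of log and local invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
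\tableofcontents

\section*{Introduction}

Wall structures are the gluing data from which mirror families are built in \cite{KS}\cite{GS1}. They are the output of an algebraic algorithm, and Gross, Pandharipande and Siebert \cite{GPS} discovered that this output counts rational curves. Gr\"afnitz \cite{Gra} proved a statement of this kind for a del Pezzo surface $X$ with a smooth anticanonical curve $D$. He constructs a log smooth degeneration of $(X,D)$, classifies the tropicalizations of stable log maps to its central fiber, and passes to a logarithmic modification \cite{AW}. He then applies decomposition and gluing formulas \cite{ACGS}\cite{KLR} and uses the correspondence of \cite{GPS} at every vertex of every tropical curve.

In this paper we replace all of these steps by a calculation with power series. The individual walls are never determined.

\subsection*{The statement}

Let $X$ be a smooth complex del Pezzo surface of degree $\geq 3$ and let $D\in|-K_X|$ be smooth. For a nonzero effective class $\beta\in H_2(X,\Z)$, consider the moduli space of genus zero basic stable log maps to $(X,D)$ of class $\beta$ with a single marked point, of contact order $D\cdot\beta$ \cite{GS2}. Write $N_\beta$ for the degree of its virtual class.

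Choose a smooth toric surface $X^0$ with nef anticanonical class that is deformation equivalent to $X$. There are sixteen such surfaces altogether, and they are the smooth toric models of \cite{Gra}. The choice determines an affine manifold with singularities $B$ and a consistent wall structure $\mathscr{S}_\infty$ on it, both recalled in \S\ref{S:walls}. The functions on the unbounded walls are series in one monomial $x$. Let $f_\out\in\C\llbracket x\rrbracket$ be their product.

\begin{thmintro}[\cite{Gra}, Theorem 2]
\label{thm:main}
For every $(X,D)$ and every choice of $X^0$,
\[ \log f_\out=\sum_{\beta}(D\cdot\beta)\,N_\beta\,x^{D\cdot\beta}. \]
\end{thmintro}

We deduce this from a combinatorial identity. Let $D_1,\ldots,D_n$ be the toric curves of $X^0$ and put $k_j=-K_{X^0}\cdot D_j$. The series $f_\out$ lifts naturally to a series $\tilde f_\out$ in variables $Q_1,\ldots,Q_n$, from which it is recovered by setting $Q_j=x^{k_j}$. Let $F(Q_1,\ldots,Q_n)$ be the explicit sum over trees in Definition \ref{defi:F}. Up to signs it is the genus zero localization sum of the threefold $K_{X^0}$.

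\begin{thmintro}
\label{thm:trees}
With $\vartheta=\sum_jk_jQ_j\partial_{Q_j}$ we have $\log\tilde f_\out=\vartheta^2F$.
\end{thmintro}

Theorem \ref{thm:trees} is proved from the definitions, using residues, partial fractions and Lagrange inversion. To pass to Theorem \ref{thm:main} we quote three general results, stated in \S\ref{S:localization}: the log-local formula of van Garrel, Graber and Ruddat \cite{GGR}, deformation invariance \cite{KM}, and virtual localization \cite{Kon}\cite{GP}. None of them involves walls or tropical geometry. Stable log maps occur only in the first, whose proof uses just the degeneration to the normal cone of $D$.

\begin{remintro}
Gr\"afnitz also proves refinements by torsion points and in higher genus, which we do not treat. Lin \cite{Lin} studies a symplectic analogue of Theorem \ref{thm:main}. For $\PP^2$, van Garrel, Ruddat and Siebert \cite{GRS} relate $f_\out$ to a period integral. In their work the enumerative meaning of $f_\out$ again comes from the log Gromov-Witten theory of a maximal degeneration, through the canonical wall structure of \cite{GS3}. Van Garrel and Siebert \cite{vGS} use punctured invariants to recover the invariants of $K_{\PP^2}$ from a different, three-dimensional wall structure.

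Barrott and Nabijou \cite{BN} split the invariants of $\PP^2$ by multidegree, compute the pieces by localization, and observe agreement with \cite{Gra} in degrees up to $4$. Do and Parker \cite{DP} connect the topological vertex with the tropical vertex group by means of relative invariants. We know of no earlier direct comparison of $\mathscr{S}_\infty$ with the localization sum.
\end{remintro}

\subsection*{Motivation}

The singularities of $B$ correspond to the torus fixed points of $X^0$, and the strips between them to the curves $D_j$. Walk from a singularity straight out to infinity and compose all the wall crossings. This gives one Laurent series for each fixed point. Consistency in a strip is an equation between the two neighbouring series. After a change of variable that depends on the torus weights, it says that they are expansions of one function on the annulus $w^+w^-=Q_j$. This accounts for the edges of the trees. The vertices appear when one compares the expansions of a single Laurent series at $0$ and at $\infty$.

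Several ingredients are borrowed. Computing local invariants of $X$ on $X^0$ is the method of Konishi and Minabe \cite{KM}. The variables $w^\pm$ are the framed coordinates on a mirror curve of Aganagic, Klemm and Vafa \cite{AKV}, whose relation to localization was established by Fang and Liu \cite{FL}. Encoding a localization vertex by the poles of a rational function and an exponential factor, as we do in \S\ref{S:vertex}, is an idea of Givental \cite{Giv}. The point of this paper is that the wall structure supplies exactly these data.

\subsection*{Plan of the paper}

In \S\ref{S:walls} we describe the wall structure in a planar chart and define $\tilde f_\out$. In \S\ref{S:localization} we write $N_\beta$ as a sum over trees. In \S\ref{S:scattering} we analyze one strip and one singularity, and then prove both theorems. In \S\ref{S:calc} we work out the first terms.

\section{The wall structure}
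\label{S:walls}

\subsection{The affine chart}

Let $v_j\in\Z^2$ be the primitive ray generators of the fan of $X^0$, in counterclockwise order. We extend $v_j$, $D_j$, $k_j$ and $Q_j$ to all $j\in\Z$ with period $n$. Since $D_j^2=k_j-2$,
\begin{equation}
\label{eq:fan}
v_{j-1}+v_{j+1}=(2-k_j)v_j,\qquad k_j\geq0,\qquad k_1+\ldots+k_n=K_X^2>0.
\end{equation}
The manifold $B$ is obtained from the polygon $\sigma_0=\operatorname{conv}(v_1,\ldots,v_n)$ by attaching a half-strip along each segment $[v_i,v_{i+1}]$. In the chart at $v_j$ the unbounded edge has direction $v_j$. Each segment contains one focus-focus singularity, whose invariant direction is that of the segment.

By \eqref{eq:fan} the half-strips unroll to the part of $\R^2$ above the graph of a concave piecewise linear function. This function has integer values on $\Z$ and slope $g_i\in\Z$ on $[i,i+1]$, where $g_{j-1}-g_j=k_j$. The unbounded direction is $(0,1)$. Let $\Omega$ be the closed convex region below the graph. Near the vertices it is a copy of $\sigma_0$.

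We put the singularity $\delta_i$ on the graph at abscissa $i+\varepsilon$, with $\varepsilon\in(0,1)$ irrational. Lemma \ref{lem:walls}, (1), will show that this choice does not affect the scattering. The \textit{strip} $S_j$ is the open subset of $\R^2$ between the vertical lines through $\delta_{j-1}$ and $\delta_j$.

\subsection{Walls with curve classes}

A \textit{monomial} is a Laurent monomial in $x,y_0,Q_1,\ldots,Q_n$. Define $y_i$ for all $i\in\Z$ by
\[ y_{j-1}=Q_jy_j. \]
The \textit{direction} $z\mapsto\bar z\in\Z^2$ is the homomorphism with $\bar x=(0,1)$, $\bar y_i=(1,g_i)$ and $\bar Q_j=(0,k_j)$.

\begin{defi}
A \textit{wall} is a ray in $\R^2$ with a function $f=1+\alpha z$, where $\alpha\in\C$ and $z$ is a monomial whose direction is nonzero and points along the ray. A path crossing the wall acts on monomials by
\[ z'\mapsto z'f^{\langle\nu,\bar z'\rangle}, \]
where $\nu$ is the primitive normal covector that is positive on the velocity of the path. The \textit{transport} along a path is the composition of these substitutions, the first wall crossed being applied first.
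\end{defi}

Crossing a wall is the Hamiltonian flow of a power series in $z$ for the Poisson bracket $\{z',z''\}=\det(\bar z',\bar z'')z'z''$. So every transport preserves this bracket.

Let $g:\R\to\R$ be the function with $g(i+\varepsilon)=g_i$ that is linear between these points. It has slope $-k_j$ over $S_j$. The \textit{order} of a monomial of direction $(p,q)$ at a point of abscissa $u$ is $q-p\,g(u)$; compare \cite{Bou} for $\PP^2$. As $g$ is non-increasing, the order of the monomial of a wall never decreases along the wall.

\begin{con}
\label{con:S}
From each $\delta_i$ draw two \textit{initial walls}, with functions $1+y_i$ and $1+y_i^{-1}$. At a point where non-parallel walls meet, add walls starting at that point so that the transport around a small loop becomes the identity. By the Kontsevich-Soibelman lemma (\cite{KS}; \cite{GPS}, Theorem 1.4) this is possible, and the product of the new functions on each ray is unique. Each new monomial is a product of at least two monomials of walls through the point. Repeating this, order by order, gives a collection of walls $\tilde{\mathscr{S}}$ that is invariant under the shift $i\mapsto i+n$.
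\end{con}

Let $M_j$ be the free monoid on $y_{j-1}$, $y_j^{-1}$ and the $Q_l$ with $l\not\equiv j$ modulo $n$. It contains $Q_j=y_{j-1}y_j^{-1}$. The next lemma holds at every stage of the construction, and shows that each order takes only finitely many steps per strip.

\begin{lem}
\label{lem:walls}
\begin{enumerate}
\item A wall that is not initial meets $\Omega$ at most in its starting point, which is then a corner of $\Omega$.
\item A wall that is not initial has positive order. For each $N$, only finitely many walls have order $\leq N$ somewhere in a given strip.
\item The monomial of a wall meeting $S_j$ lies in $M_j\setminus\{1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We show at the same time, by induction, that the direction of a wall at any of its points $P$ lies in the convex cone $\R_{\geq0}(P-\Omega)$. This is true for the initial walls, which lie on the lines spanned by the sides of $\Omega$. By induction, non-parallel walls can only meet at a point $P$ that is outside $\Omega$ or is a corner. The direction $m$ of a new wall at $P$ lies in the cone, so $P-tm\in\Omega$ for some $t>0$. This property persists along the new wall. No later point of the wall is in $\Omega$, since $P$ is not an interior point of a segment in $\Omega$.

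(2) By (1), an initial wall meets a non-parallel wall only at or beyond a corner. There its order is at least $\varepsilon'=\min(\varepsilon,1-\varepsilon)$. Orders add under products and do not decrease along walls. So a non-initial wall has positive order, and if its order at abscissa $u$ is $\leq N$, it descends from at most $N/\varepsilon'$ initial walls, counted with repetition. Along a wall the order grows at least by the absolute change of $g$. Hence the initial walls involved start at points $\delta_i$ with $|g_i-g(u)|\leq N$. By \eqref{eq:fan} only finitely many possibilities remain.

(3) An element of $M_j$ pointing to the right is a positive power of $y_{j-1}$ times a product of $Q$'s, so it lies in $M_{j'}$ for all $j'\geq j$. Symmetrically, an element pointing to the left lies in $M_{j'}$ for all $j'\leq j$. All walls lie on rational lines, so new walls start at rational points, hence inside strips. The claim follows by induction.
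\end{proof}

By (1) no wall enters the interior of $\Omega$, so the whole construction takes place on $B$. The substitution $Q_j=x^{k_j}$ identifies a monomial with its direction. It respects crossings and orders, and it turns Construction \ref{con:S} into the algorithm defining $\mathscr{S}_\infty$, written in the chart of \cite{Gra}, \S1.3. There are only differences of notation. In \cite{Gra} exponents point against the walls, and they also record a power of the degeneration parameter that does not appear in $f_\out\in\C\llbracket x\rrbracket$. Moreover, rays are cut into pieces by the cells of $B$, so the unbounded walls are the vertical ones.

\begin{defi}
Let $R=\C\llbracket Q_1,\ldots,Q_n\rrbracket$, with maximal ideal $\m$. Let $f_j\in1+\m$ be the product of the functions on the vertical walls of $\tilde{\mathscr{S}}$ in $S_j$, and put $\tilde f_\out=f_1\cdots f_n$.
\end{defi}

The order of $\prod_jQ_j^{d_j}$ is $\sum_jk_jd_j$. By Lemma \ref{lem:walls}, (2), $\tilde f_\out$ has finitely many terms of each order, even if some $k_j$ vanish. So we may substitute, and
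\begin{equation}
\label{eq:special}
f_\out=\tilde f_\out(x^{k_1},\ldots,x^{k_n}).
\end{equation}

\section{The localization formula}
\label{S:localization}

\subsection{Local invariants}

Let $S$ be a smooth projective surface with $-K_S$ nef and let $-K_S\cdot\beta>0$. The genus zero local invariant is
\[ N_\beta^\loc(S)=\int_{[\overline{\mathscr{M}}_{0,0}(S,\beta)]^{\mathrm{vir}}}e(R^1\pi_\star\mathrm{ev}^\star K_S), \]
where $\pi$ is the universal curve and $\mathrm{ev}$ the universal map. It is unchanged if $S$ is replaced by a deformation equivalent surface with nef anticanonical class (\cite{KM}, Proposition 2.4). We use a deformation to identify $H_2(X,\Z)$ with $H_2(X^0,\Z)$, and write $N_\beta^\loc$ for the common value. For $\beta$ not effective on $X$ we put $N_\beta=0$.

\begin{thm}[\cite{GGR}, Theorem 1.1]
\label{thm:loglocal}
If $D\cdot\beta>0$, then
\[ N_\beta=(-1)^{D\cdot\beta-1}(D\cdot\beta)N_\beta^\loc. \]
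\end{thm}

\subsection{Contributions of trees}

Fix an injective homomorphism $\lambda:\Z^2\to\R$ and write $\lambda_j=\lambda(v_j)$. We specialize the equivariant parameters of the torus of $X^0$ by sending the character $\det(\,\cdot\,,v)$ to $\lambda(v)$. At the $i$-th fixed point $D_i\cap D_{i+1}$, the weights of $TD_{i+1}$, $TD_i$ and $K_{X^0}$ are then
\[ a_i=\lambda_{i+1},\qquad b_i=-\lambda_i,\qquad c_i=-a_i-b_i. \]
The ratio $a_i/b_i$ is irrational, and \eqref{eq:fan} gives
\begin{equation}
\label{eq:weights}
a_j=b_{j-1}-(k_j-2)\lambda_j,\qquad c_j=c_{j-1}+k_j\lambda_j.
\end{equation}

By a \textit{tree} $\T$ we mean a finite tree with at least one edge and with the following labels. Each vertex lies over a fixed point. Each edge $e$ lies over a curve $D_j$ and has a degree $d_e\geq1$, and its ends lie over the two fixed points $j-1$ and $j$ of $D_j$. The class of $\T$ is $\sum_ed_e[D_j]$, and $Q^\T=\prod_eQ_j^{d_e}$. To the two ends of an edge we attach the numbers $d_e/\lambda_j$ and $-d_e/\lambda_j$, respectively, and call them its \textit{flags}. Thus the flags at a vertex over the $i$-th fixed point belong to
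\[ \Sigma_i=\{d/a_i\mid d\geq1\}\sqcup\{d/b_i\mid d\geq1\}. \]
A flag $s\in\Sigma_i$ determines the degree $d(s)$ of its edge, the curve $D_{j(s)}$, and the fixed point $i(s)=i\pm1$ at the other end, where the flag is $-s$. No two elements of $\Sigma_i$ add up to zero.

The virtual localization formula (\cite{Kon}\cite{GP}; see \cite{Liu}, \S5, for toric targets) says that, for $D\cdot\beta>0$,
\begin{equation}
\label{eq:GP}
N_\beta^\loc=\sum_{\T\text{ of class }\beta}\frac1{|\Aut\T|}\prod_e\frac{\mathrm{Edge}(e)}{d_e}\prod_V(abc)^{\val V-1}\Big(\sum_{s\text{ at }V}s\Big)^{\val V-3}\prod_{s\text{ at }V}s.
\end{equation}
Here $a,b,c$ are the weights at the fixed point under the vertex $V$. The factor $\mathrm{Edge}(e)$ is the inverse Euler class of the moving part of $H^0-H^1$ of the tangent bundle of the threefold $K_{X^0}$, pulled back to the totally ramified $d_e$-fold cover of $D_j$.

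\begin{defi}
\label{defi:F}
Put
\[ \Delta_i(s)=\frac{s^2\,\Gamma(-c_is)}{\Gamma(1+a_is)\Gamma(1+b_is)}. \]
This function is finite and nonzero on $\Sigma_i$ and has simple zeros on $-\Sigma_i$. Define $F=\sum_\T\wt(\T)Q^\T\in R$, where
\[ \wt(\T)=\frac1{|\Aut\T|}\prod_e\frac1{d_e}\prod_V(-abc)^{\val V-1}\Big(\sum_{s\text{ at }V}s\Big)^{\val V-3}\prod_{s\text{ at }V}\Delta(s), \]
and $\Delta$, like $a,b,c$, is taken at the fixed point under $V$.
\end{defi}

\begin{prop}
\label{prop:N}
If $D\cdot\beta>0$, then $N_\beta=(D\cdot\beta)\sum_{\T\textup{ of class }\beta}\wt(\T)$.
\end{prop}

\begin{proof}
Take an edge of degree $d$ over $D_j$ and put $s=d/\lambda_j$. The nonzero weights on sections of the pullback of $TD_j$ are $l/s$ for $0<|l|\leq d$. A line bundle on the cover with weights $\omega,\omega'$ over the fixed points $j-1,j$ has degree $r=(\omega-\omega')s$. The weights of its $H^0$ are $\omega-l/s$ for $0\leq l\leq r$, and those of its $H^1$ are $\omega+l/s$ for $0<l<-r$. So $H^0-H^1$ has Euler class $s^{-r-1}\Gamma(1+\omega s)/\Gamma(\omega's)$. The degrees of the two normal directions add up to $-2d$, and we get
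\[ \mathrm{Edge}(e)=\frac{(-1)^ds^2}{d!^2}\cdot\frac{\Gamma(a_js)\Gamma(c_js)}{\Gamma(1+b_{j-1}s)\Gamma(1+c_{j-1}s)}. \]
All four arguments are irrational. By \eqref{eq:weights} we have $-c_{j-1}s-a_js=(k_j-1)d$, so the reflection formula gives
\[ \frac{s\cdot(-s)\cdot\mathrm{Edge}(e)}{\Delta_{j-1}(s)\Delta_j(-s)}=(-1)^{d+1}\frac{\sin(-\pi c_{j-1}s)}{\sin(\pi a_js)}=-(-1)^{k_jd}. \]
In a tree, $\sum_V(\val V-1)$ is one less than the number of edges. Hence the term of $\T$ in \eqref{eq:GP} is $(-1)^{D\cdot\beta-1}\wt(\T)$. Now apply Theorem \ref{thm:loglocal}.
\end{proof}

\subsection{Rooted trees}

For $s\in\Sigma_i$ consider trees with one extra half-edge, attached with flag $s$ to a vertex over the $i$-th fixed point. We now allow a single vertex without edges. The half-edge is fixed by automorphisms and enters the weight only through the factor of its vertex. Let $Z_i(s)\in R$ be the sum of $\wt(\T)Q^\T$ over these rooted trees. Removing the root vertex gives
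\begin{equation}
\label{eq:recursion}
Z_i(s)=\Delta_i(s)\sum_{m\geq0}\frac1{m!}\sum_{\sigma_1,\ldots,\sigma_m\in\Sigma_i}(s+\sigma_1+\ldots+\sigma_m)^{m-2}\mu_{\sigma_1}\cdots\mu_{\sigma_m},
\end{equation}
where
\[ \mu_\sigma=-\frac{a_ib_ic_i}{d(\sigma)}\,\Delta_i(\sigma)\,Q_{j(\sigma)}^{d(\sigma)}Z_{i(\sigma)}(-\sigma). \]
Every $\mu_\sigma$ contains a positive power of some $Q_j$, so \eqref{eq:recursion} has only one solution in $R$. Cutting a tree at a marked edge over $D_j$ gives
\begin{equation}
\label{eq:cut}
Q_j\partial_{Q_j}F=\sum_{d\geq1}Q_j^d\,Z_{j-1}(d/\lambda_j)\,Z_j(-d/\lambda_j).
\end{equation}

\section{Scattering calculations}
\label{S:scattering}

For a ring $A$ write $A\bQ=A\llbracket Q_1,\ldots,Q_n\rrbracket$. On $\C(\!(y)\!)\bQ$ let $\partial=y\partial_y$ and let $\CT$ be the coefficient of $y^0$, so that $\CT\circ\,\partial=0$. If $w$ is congruent modulo $\m$ to an element of $y+y^2\C\llbracket y\rrbracket$, then $\C(\!(w)\!)\bQ=\C(\!(y)\!)\bQ$. By invariance of the residue, the coefficient of $w^d$ in a series $\phi$ is
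\begin{equation}
\label{eq:res}
[w^d]\phi=\CT(\phi\,w^{-d}\,\partial\log w).
\end{equation}

\subsection{One strip}

Let $A_j=\C\llbracket M_j\rrbracket$. This power series ring is contained in both $\C(\!(y_{j-1})\!)\bQ$ and $\C(\!(y_j^{-1})\!)\bQ$, and the two constant terms agree on it. By Lemma \ref{lem:walls}, the functions of the walls meeting $S_j$ are units of $A_j$, and only finitely many are nontrivial modulo a given power of its maximal ideal.

Let $\Phi_i$ be the transport up the vertical line through $\delta_i$, from the interior of $\Omega$ to infinity, leaving out the two walls that start at $\delta_i$. Every wall crossed meets both adjacent strips. Its monomial therefore lies in $M_i\cap M_{i+1}$, so it is a power of $y_i$ times a nonempty product of $Q$'s. By Lemma \ref{lem:walls}, (2), the composition converges $\m$-adically, and
\[ \Phi_i(x)=xe^{\rho_i},\qquad Y_i:=\Phi_i(y_i)=y_ie^{\kappa_i},\qquad\text{with }\rho_i,\kappa_i\in\m\cdot\C[y_i^{\pm1}]\bQ. \]
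The series $\rho_i$ and $\kappa_i$ also lie in $A_i$ and in $A_{i+1}$, and their coefficients are $n$-periodic in $i$. Put
\[ \eta_i^+=\rho_i+\log(1+Y_i)\in A_{i+1},\qquad\eta_i^-=\rho_i+\log(1+Y_i^{-1})\in A_i. \]
Finally, let $\Theta_j$ be the transport across all vertical walls of $S_j$, from left to right. It fixes $x$ and $R$ and multiplies each $y_i$ by $f_j$. In particular it preserves $\CT$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.2,yscale=1.1,>=latex]
\fill[gray!25] (-1.5,-0.75)--(0,0)--(1.5,-0.75)--(1.5,-1.4)--(-1.5,-1.4)--cycle;
\draw (-1.5,-0.75)--(0,0)--(1.5,-0.75);
\draw[dashed] (-1,-1.4)--(-1,2.5);
\draw[dashed] (1,-1.4)--(1,2.5);
\draw[red,->] (-1,-0.5)--(1.5,0.75) node[right]{$1+y_{j-1}$};
\draw[red,->] (1,-0.5)--(-1.5,0.75) node[left]{$1+y_j^{-1}$};
\draw[red,->] (0,0)--(0,2.5);
\draw[red,->] (0,0)--(1.3,1.7);
\draw[red,->] (0,0)--(-1.3,1.7);
\draw[blue,thick,->] (0,-1.15)--(-0.9,-1.15)--(-0.9,2.1)--(0.88,2.1);
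\draw[blue,thick,->] (0,-1.15)--(0.9,-1.15)--(0.9,2.06);
\node[blue] at (0,-1.15) {$\bullet$};
\node at (-1,-0.5) {$\times$};
\node at (1,-0.5) {$\times$};
\node[above left] at (-1,-0.55) {$\delta_{j-1}$};
\node[above right] at (1,-0.55) {$\delta_j$};
\node at (0,-0.6) {$\Omega$};
\end{tikzpicture}
\caption{The strip $S_j$ with some of its walls (red) and the two paths of Proposition \ref{prop:strip} (blue).}
\label{fig:strip}
\end{figure}

\begin{prop}
\label{prop:strip}
For all $j$,
\[ \Theta_j(\eta_{j-1}^+)=\eta_j^-,\qquad\Theta_j(Y_{j-1})=Q_je^{k_j\eta_j^-}Y_j. \]
\end{prop}

\begin{proof}
Work modulo a power of the maximal ideal of $A_j$. Only finitely many walls in $S_j$ remain, and above some height all of them are vertical. Consider the two paths in Figure \ref{fig:strip}. One rises close to the left boundary of the strip and then moves to the right at great height. The other rises close to the right boundary. There is no singularity in $S_j$, so the two transports agree:
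\[ \Theta_j\circ\Phi_{j-1}\circ\theta^+=\Phi_j\circ\theta^-. \]
Here $\theta^+$ and $\theta^-$ are the crossings of the initial walls from $\delta_{j-1}$ and $\delta_j$. They can be applied first because crossings of parallel walls commute. The map $\theta^+$ fixes $y_{j-1}$ and multiplies $x$ by $1+y_{j-1}$. The map $\theta^-$ fixes $y_j$ and multiplies $x$ by $1+y_j^{-1}$.

Evaluating on $x$ gives the first equation. Evaluating on $y_{j-1}=Q_jy_j$ gives the second, since $Q_jx^{-k_j}$ has direction zero and is fixed by every transport.
\end{proof}

Since $Y_i\equiv y_i$ modulo $\m$, we may regard $\rho_i$ as an element of $\m\cdot\C[Y_i^{\pm1}]\bQ$.

\begin{prop}
\label{prop:fout}
We have $[Y_i^0]\rho_i=[Y_i^0]\eta_i^+=0$. Moreover,
\[ \log\tilde f_\out=\vartheta\sum_{j=1}^nk_j\Pi_j,\qquad\text{where }\ \Pi_j=\tfrac12[Y_{j-1}^0](\eta_{j-1}^+)^2. \]
\end{prop}

\begin{proof}
Write $y,Y,\kappa,\eta$ for $y_i,Y_i,\kappa_i,\eta_i^+$. Extend $\vartheta$ by $\vartheta x=x$ and $\vartheta y=0$. Then the Poisson bracket is $\{\phi,\psi\}=\partial\phi\,\vartheta\psi-\vartheta\phi\,\partial\psi$. The transport $\Phi_i\circ\theta^+$ preserves it and maps $(y,x)$ to $(ye^\kappa,xe^\eta)$, so
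\[ (1+\partial\kappa)(1+\vartheta\eta)-\vartheta\kappa\,\partial\eta=1. \]
By \eqref{eq:res} we have $[Y^0]\eta^r=\CT(\eta^r(1+\partial\kappa))$ for $r\geq1$. Apply $\vartheta$ and integrate by parts:
\begin{equation}
\label{eq:moments}
\vartheta[Y^0]\eta^r=r\CT\Big(\eta^{r-1}\big((1+\partial\kappa)\vartheta\eta-\vartheta\kappa\,\partial\eta\big)\Big)=-r\CT(\eta^{r-1}\partial\kappa).
\end{equation}

For $r=1$ the right side vanishes. So $[Y^0]\eta$ involves only the $Q_l$ with $k_l=0$, and we may compute it with the other $Q_l$ set to zero. Then $\Phi_i$ crosses only walls of order zero. These are initial walls parallel to $\bar y$, so $\kappa=0$ and $\eta$ is a sum of terms $\log(1+qy^{\pm1})$ with $q\in R$. Such terms have no constant term. Hence $[Y^0]\eta=0$, and therefore $[Y^0]\rho_i=0$.

The equation $[Y^0]\eta=0$ says that $-\CT(\eta\,\partial\kappa)=\CT\eta$. So \eqref{eq:moments} with $r=2$ reads $\vartheta\Pi_j=\CT\eta_{j-1}^+$, which equals $\CT\eta_j^-$ by Proposition \ref{prop:strip}. The logarithm of the second equation of that proposition is
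\[ \log f_j+\Theta_j(\kappa_{j-1})=k_j\eta_j^-+\kappa_j. \]
Take constant terms and sum over $j=1,\ldots,n$. The terms $\CT\kappa_j$ cancel by periodicity.
\end{proof}

\subsection{One singularity}
\label{S:vertex}

We now fix $i$ and drop it from $a,b,c,\Sigma,\Delta$. Let $\rho\in\m\cdot\C[Y^{\pm1}]\bQ$ be any series without constant term. In $\C(\!(Y^{\pm1})\!)\bQ$ define
\[ \eta^\pm=\rho+\log(1+Y^{\pm1}),\qquad w^+=Ye^{c\eta^+/a},\qquad w^-=Y^{-1}e^{c\eta^-/b}. \]
For integers $d\neq0$ put
\[ H(d/a)=[(w^+)^d]\eta^+,\qquad H(d/b)=[(w^-)^d]\eta^-. \]
This defines $H(s)\in R$ for $s\in\Sigma\sqcup-\Sigma$. For $\sigma\in\Sigma$ the polar coefficients $H(-\sigma)$ lie in $\m$ and tend to zero as $d(\sigma)\to\infty$. The next proposition says that they determine the other coefficients by the vertex rule of \eqref{eq:recursion}.

\begin{prop}
\label{prop:vertex}
For $s\in\Sigma$,
\[ H(s)=\Delta(s)\sum_{m\geq0}\frac1{m!}\sum_{\sigma_1,\ldots,\sigma_m\in\Sigma}(s+\sigma_1+\ldots+\sigma_m)^{m-2}\mu_{\sigma_1}\cdots\mu_{\sigma_m}, \]
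where $\mu_\sigma=-\frac{abc}{d(\sigma)}\Delta(\sigma)H(-\sigma)$.
\end{prop}

\begin{proof}
The definitions are symmetric under $(a,Y)\leftrightarrow(b,Y^{-1})$, and we use this without further comment. Statements about elements of $\C(s)\bQ$ are meant for each coefficient of the series in $Q$.

\textit{Step 1: One function interpolates all the $H(s)$.} Let $s=d/a$ with $d\in\Z\setminus\{0\}$, and write $w=w^+$. Use \eqref{eq:res}, integrate by parts, and substitute $\partial\eta^+=\frac ac(\partial\log w-1)$:
\begin{equation}
\label{eq:H}
H(s)=\frac1d\CT(w^{-d}\partial\eta^+)=-\frac1{cs}\CT(w^{-d})=-\frac1{cs}\CT\big(Y^{-as}(1+Y)^{-cs}e^{-cs\rho}\big).
\end{equation}
Define a linear map $\langle\,\cdot\,\rangle:\C[Y^{\pm1}]\to\C(s)$ by
\[ \langle Y^r\rangle=\frac{\Gamma(1+as)\Gamma(1+bs)}{\Gamma(1+as-r)\Gamma(1+bs+r)}, \]
and extend it linearly in $s$ and $Q$. For $r\geq0$ the right side is $\prod_{l=1}^r\frac{as-l+1}{bs+l}$, and for $r<0$ it is the symmetric expression. So $\langle Y^r\rangle$ is bounded at infinity, its poles are simple and lie in $-\Sigma$, and it vanishes at $s=0$ unless $r=0$. At $s=d/a$ the binomial theorem gives
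\begin{equation}
\label{eq:binomial}
-\frac1{cs}\CT\big(Y^{-as}(1+Y)^{-cs}Y^r\big)=-\frac1{cs}\binom{-cs}{as-r}=\frac{\Delta(s)\langle Y^r\rangle}{s^2},
\end{equation}
where the product on the right is formed before it is evaluated. Put $J(s)=\langle e^{-cs\rho}\rangle\in\C(s)\bQ$. Its poles are simple and lie in $-\Sigma$, and
\begin{equation}
\label{eq:HJ}
H(s)=\frac{(\Delta J)(s)}{s^2}\qquad\text{for all }s\in\Sigma\sqcup-\Sigma.
\end{equation}
Since $\rho$ has no constant term, $J(s)=1+O(s^2)$ at $s=0$.

\textit{Step 2: There is $U\in\m$ such that $e^{-sU}J(s)$ is bounded at infinity.} We absorb $\rho$ by a substitution
\[ Y=\tau\big(1+(1+\tau)h\big),\qquad h\in\m\cdot\C[\tau^{\pm1}]\bQ, \]
for which $1+Y=(1+\tau)(1+\tau h)$. We choose $h$ and $U$ so that
\[ a\log\big(1+(1+\tau)h\big)+c\log(1+\tau h)+c\rho(Y)+U=0. \]
Modulo $\m$, the linearization of this equation is $(h,U)\mapsto(a-b\tau)h+U$. This is a bijection $\C[\tau^{\pm1}]\oplus\C\to\C[\tau^{\pm1}]$, so the equation can be solved order by order. For $s=d/a$ we then have
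\[ Y^{-as}(1+Y)^{-cs}e^{-cs\rho}=e^{sU}\tau^{-as}(1+\tau)^{-cs}. \]
Compute \eqref{eq:H} in the variable $\tau$, using \eqref{eq:res} and then \eqref{eq:binomial} with $\tau$ in place of $Y$. The result is
\[ J(s)=e^{sU}\langle\tau\partial_\tau\log Y\rangle \]
for $s=d/a$ and all $d\geq1$. The coefficients of both sides are rational in $s$, so this holds identically. The claim follows.

\textit{Step 3: Partial fractions.} By the reflection formula,
\[ \Delta(s)\Delta(-s)=-\frac{s\,\sin(\pi as)\sin(\pi bs)}{\pi abc\,\sin(\pi cs)}. \]
Differentiating at $\sigma\in\Sigma$ gives $\Delta(\sigma)\Delta'(-\sigma)=-d(\sigma)/(abc)$. So \eqref{eq:HJ} at $-\sigma$ says that $\Res_{s=-\sigma}J(s)=\sigma^2\mu_\sigma$. By Step 2, $e^{-sU}J(s)/s$ vanishes at infinity, so it is the sum of its polar parts:
\begin{equation}
\label{eq:partial}
\frac{e^{-sU}J(s)}s=\frac1s-\sum_{\sigma\in\Sigma}\frac{\sigma\mu_\sigma e^{\sigma U}}{s+\sigma}.
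\end{equation}
Comparing constant terms at $s=0$, where $J=1+O(s^2)$, we find $U=\sum_\sigma\mu_\sigma e^{\sigma U}$.

\textit{Step 4: Lagrange inversion.} Applied to the last equation, the Lagrange inversion formula gives
\[ \frac{e^{sU}}s=\sum_{m\geq0}\frac1{m!}\sum_{\sigma_1,\ldots,\sigma_m}(s+|\sigma|)^{m-1}\mu_{\sigma_1}\cdots\mu_{\sigma_m},\qquad|\sigma|=\sigma_1+\ldots+\sigma_m. \]
Using this with $s+\sigma$ in place of $s$ and symmetrizing,
\[ \sum_\sigma\sigma\mu_\sigma\frac{e^{(s+\sigma)U}}{s+\sigma}=\sum_{m\geq0}\frac1{m!}\sum_{\sigma_1,\ldots,\sigma_m}|\sigma|\,(s+|\sigma|)^{m-2}\mu_{\sigma_1}\cdots\mu_{\sigma_m}. \]
By \eqref{eq:partial}, the difference of these two series is $J(s)/s$. Hence $J(s)/s^2$ is the sum in the statement, and \eqref{eq:HJ} finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
By Proposition \ref{prop:fout} we may apply \S\ref{S:vertex} to each $\rho_i$, as a series in $Y_i$. This gives $w_i^\pm$ and $H_i$. Put $w=\Theta_j(w_{j-1}^+)$ and $w'=w_j^-$. By Proposition \ref{prop:strip} and \eqref{eq:weights},
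\[ ww'=Q_j\exp\Big(\Big(k_j+\frac{c_{j-1}-c_j}{\lambda_j}\Big)\eta_j^-\Big)=Q_j. \]
The elements $w,w'$ are multiples of $y_{j-1},y_j^{-1}$ by units of $A_j$. Together with the $Q_l$, $l\not\equiv j$, they are therefore coordinates of $A_j$, and there is a unique expansion
\[ \Theta_j(\eta_{j-1}^+)=\eta_j^-=r_0+\sum_{d\geq1}\big(r_dw^d+r_d'w'^d\big),\qquad r_0,r_d,r'_d\in R. \]
Substituting $w'=Q_j/w$ gives the expansion of $\eta_{j-1}^+$ in $w_{j-1}^+$, because $\Theta_j$ fixes $R$. Substituting $w=Q_j/w'$ gives the expansion of $\eta_j^-$ in $w_j^-$. So for $s=d/\lambda_j$,
\[ H_{j-1}(s)=r_d,\qquad H_{j-1}(-s)=Q_j^dr_d',\qquad H_j(-s)=r_d',\qquad H_j(s)=Q_j^dr_d. \]
In other words, $H_i(-\sigma)=Q_{j(\sigma)}^{d(\sigma)}H_{i(\sigma)}(-\sigma)$ for all $\sigma\in\Sigma_i$. With this, Proposition \ref{prop:vertex} becomes the recursion \eqref{eq:recursion}. Hence $H_i(s)=Z_i(s)$ for all $s\in\Sigma_i$.

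The difference $\partial\log w_{j-1}^+-\partial\log Y_{j-1}$ is a constant multiple of $\partial\eta_{j-1}^+$. So by \eqref{eq:res} each power of $\eta_{j-1}^+$ has the same constant term in $w_{j-1}^+$ as in $Y_{j-1}$. For the first power this gives $r_0=0$. For the second, together with \eqref{eq:cut}, it gives
\[ \Pi_j=\sum_{d\geq1}Q_j^dr_dr_d'=Q_j\partial_{Q_j}F. \]
Now Proposition \ref{prop:fout} shows that $\log\tilde f_\out=\vartheta\sum_jk_jQ_j\partial_{Q_j}F=\vartheta^2F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\beta$. There are finitely many monomials $\prod_jQ_j^{d_j}$ with $d_j\geq0$ and $\sum_jd_j[D_j]=\beta$, and $\vartheta$ multiplies each by $D\cdot\beta$. By Theorem \ref{thm:trees}, their coefficients in $\log\tilde f_\out$ add up to $(D\cdot\beta)^2\sum_{\T\text{ of class }\beta}\wt(\T)$. This is zero unless $D\cdot\beta>0$, and in that case it is $(D\cdot\beta)N_\beta$ by Proposition \ref{prop:N}. Under \eqref{eq:special} all these monomials become $x^{D\cdot\beta}$. Summing over $\beta$ gives the theorem.
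\end{proof}

\section{Explicit calculations}
\label{S:calc}

As a check on the signs we compute $F$ modulo $\m^3$. A flag of degree one has $\Delta(s)=s^2$. So a single edge of degree one has weight $1$. Two such edges over $D_i$ and $D_{i+1}$, joined at a vertex, have weight
\[ (-abc)\cdot\frac1{a^2b^2}\cdot\Big(\frac1a+\frac1b\Big)^{-1}=1. \]
Three trees contribute to $Q_j^2$: one edge of degree two, and two edges of degree one joined over either fixed point. Put $p=b_{j-1}/a_{j-1}$ and $q=a_j/b_j$, so that $p+q=k_j-2$ by \eqref{eq:weights}. The three weights add up to
\[ \frac{(1+2p)(1+2q)}8+\frac{p(1+p)}4+\frac{q(1+q)}4=\frac{2(k_j-1)^2-1}8. \]
Therefore
\[ F\equiv\sum_{j=1}^n\Big(Q_j+Q_jQ_{j+1}+\frac{2(k_j-1)^2-1}8Q_j^2\Big)\mod\m^3. \]

\subsection{$\PP^2$}

Here $n=3$ and $k_j=3$, so
\[ \log f_\out=27x^3+\tfrac{405}2x^6+\ldots \]
This agrees with the scattering computation in \cite{Gra}, \S8.1. The terms $Q_j^2$ and $Q_jQ_{j+1}$ split the degree two invariant as $\frac{135}4=\frac{63}4+18$, which is the splitting found in \cite{BN}.

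\subsection{$\PP^1\times\PP^1$}

Here $n=4$ and $k_j=2$, so $\log f_\out=16x^2+72x^4+\ldots$, in agreement with \cite{Gra}, \S8.2.

\end{document}
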